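\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Positive spheres of symmetric norms]{On the unit sphere of positive operators for an arbitrary symmetric norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
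For a symmetrically normed ideal $E$ of operators on a complex Hilbert space $H$, let $S(E^+)$ be the set of positive operators of $E$-norm one. We prove that if $\dim H\geq 3$, then every surjective isometry from $S(E^+)$ onto the positive sphere $S(F^+)$ of another symmetrically normed ideal is implemented by a unitary or an anti-unitary operator. In particular, it extends uniquely to a complex linear isometry of $E$ onto $F$. No convexity, smoothness, separability or completeness assumption is needed. This solves the positive variant of Tingley's problem for all symmetric norms, and contains the theorems of Moln\'ar--Timmermann, Nagy and Peralta for the trace norm, the Schatten norms and the operator norm. We also show that the statement is false when $\dim H=2$.
\end{abstract}

\maketitle

\section{Introduction}

Tingley \cite{Ti} asked in 1987 whether a surjective isometry between the unit spheres of two Banach spaces must be the restriction of a real linear map. The question was settled for many spaces of operators (see the survey \cite{PeSurvey} and \cite{MO}) and for all two-dimensional spaces \cite{Ba}, and a positive solution in full generality has recently been announced in \cite{OAI}.

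When the spaces are ordered, one may hope that a small part of the sphere already carries the same information. For an ordered normed space $E$, we write $S(E^+)$ for the set of its positive elements of norm one. The next question was posed by Peralta \cite{Pe} for C$^*$-algebras, and was stated for ordered Banach spaces by Leung, Ng and Wong \cite[Problem 1]{LNW21}.

\begin{problem}\label{problem}
Let $\Delta:S(E^+)\to S(F^+)$ be a surjective isometry. Is $\Delta$ the restriction of a linear isometry of $E$ onto $F$?
\end{problem}

A solution to Tingley's problem does not answer this question. The set $S(E^+)$ contains no pair of antipodal points, and it often has empty interior in the sphere.

For ideals of operators on a Hilbert space $H$, Problem \ref{problem} has been treated one norm at a time. Moln\'ar and Timmermann \cite{MT} solved it for the trace norm. Nagy solved it for the Schatten $p$-norms with $1<p<\infty$ \cite{Na13}, and for the operator norm in finite dimensions \cite{Na18}. Peralta \cite{Pe} then proved Nagy's conjecture that the same holds for $B(H)$, and he also dealt with the compact operators on a separable space. The results for the operator norm have since been extended to AW$^*$-algebras \cite{LNW25} and to unital C$^*$-algebras of real rank zero \cite{LNW26}. For a general symmetric norm the problem appears to have remained open, even for matrices.

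In this paper we solve Problem \ref{problem} for all symmetrically normed ideals. Let $E\subseteq B(H)$ and $F\subseteq B(K)$ be two such ideals, with $\dim H\geq 3$. Theorem \ref{t main} shows that every surjective isometry $\Delta:S(E^+)\to S(F^+)$ has the form
\[
\Delta(x)=UxU^*\qquad (x\in S(E^+)),
\]
where $U:H\to K$ is unitary or anti-unitary. No relation between the two norms is assumed, so the metric space $S(E^+)$ determines the Hilbert space, the ideal and its norm. The theorem covers every unitarily invariant norm on $M_n(\mathbb{C})$ for $n\geq 3$, the Ky Fan norms, the Lorentz, Orlicz and Marcinkiewicz ideals, and every symmetric norm on $B(H)$. The finite rank operators need not be dense in $E$. The restriction on the dimension does not appear in the earlier results, but it is necessary here: Example \ref{e two} gives a negative answer to Problem \ref{problem} for two unitarily invariant norms on $M_2(\mathbb{C})$.

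The known proofs begin with the pairs of points at maximal distance. For the Schatten norms these are the orthogonal pairs, and for the operator norm they determine the projections (see \cite{Na18,Pe,PS}). We know of no such description for a general norm, so we use the unitary group instead. The map $\Delta$ carries each one-parameter group of unitary conjugations of $S(F^+)$ to a flow of isometries of $S(E^+)$. Along this flow all distance functions are convex up to a quadratic error. In Section \ref{s flows} we show that this metric property forces the flow to preserve the minimal projections. In Section \ref{s rigidity} we prove that an isometry is determined, up to scalar operators, by its action on the minimal projections. The scalar term is removed in Section \ref{s main}, which is the only place where the third dimension is needed.

Three ingredients have classical ancestors. Transporting one-parameter groups is Lumer's method for \emph{linear} isometries \cite{Lu}, which Sourour \cite{So} applied to norm ideals. The passage from tangency to invariance is the idea of Nagumo's theorem \cite{Nagumo}. Products of reflections are familiar from proofs of the Mazur--Ulam theorem \cite{Va}. Apart from elementary operator theory, the only result that we use without proof is Wigner's theorem. Our arguments need minimal projections and a large unitary group, and they do not cover symmetric spaces over type II factors or general Banach lattices.

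\section{Background and notation}

All Hilbert spaces are complex. The operator norm is denoted by $\|\cdot\|$ and the identity operator by $\one$. A \emph{symmetrically normed ideal} on $H$ is a non-zero two-sided ideal $E$ of $B(H)$, possibly $B(H)$ itself, with a norm $\|\cdot\|_E$ such that
\[
\|axb\|_E\leq \|a\|\,\|x\|_E\,\|b\|\qquad (a,b\in B(H),\ x\in E),
\]
normalized so that projections of rank one have norm one (compare \cite{GK}). We do not require $E$ to be complete. For finite-dimensional $H$ these are exactly the normalized unitarily invariant norms.

The set of all minimal (that is, rank-one) projections is denoted by $\PP(H)$. It is a closed subset of $S(E^+)$. Distances in $S(E^+)$ always refer to $\|\cdot\|_E$. We write $\Ad u(x)=uxu^*$, and $\OO(x)$ for the unitary orbit of $x$.

The polar decomposition gives $\|x\|\leq\|x\|_E=\|x^*\|_E=\|\,|x|\,\|_E$. If $0\leq x\leq y\in E$, then $x=aya^*$ for a contraction $a$, so $x\in E$ and $\|x\|_E\leq\|y\|_E$. For a projection $e$, with $e^\perp=\one-e$, the operators $\frac12(x\pm(\one-2e)x(\one-2e))$ show that
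\begin{equation}\label{eq pinching}
\|exe+e^\perp xe^\perp\|_E\leq\|x\|_E,\qquad \|exe^\perp+e^\perp xe\|_E\leq\|x\|_E.
\end{equation}

Assume that $\dim H\geq2$, and let $c_E\in[1,2]$ be the norm of a projection of rank two. Let $\xi\otimes\eta$ be the operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$. For a unit vector $\xi$ and a vector $\eta\perp\xi$ we put
\[
\sigma(\xi,\eta)=\eta\otimes\xi+\xi\otimes\eta,\qquad h(\xi,\eta)=\eta\otimes\xi-\xi\otimes\eta .
\]
The operator $h(\xi,\eta)$ is skew-adjoint and has operator norm $\|\eta\|$. The moduli of $\sigma(\xi,\eta)$ and of $p-q$, for $p,q\in\PP(H)$, are multiples of projections of rank two. Hence
\begin{equation}\label{eq rank two}
\|\sigma(\xi,\eta)\|_E=c_E\|\eta\|,\qquad \|p-q\|_E=c_E\|p-q\|.
\end{equation}
If $x$ is self-adjoint and $x\xi=\lambda\xi$, a direct computation gives
\begin{equation}\label{eq commutator}
[h(\xi,\eta),x]=\sigma\big(\xi,(\lambda\one-x)\eta\big).
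\end{equation}
For skew-adjoint $h$ we have $\|e^h-\one\|\leq\|h\|$ and $\|e^h-\one-h\|\leq\frac12\|h\|^2$. It follows that, for $x\in E$,
\begin{equation}\label{eq Taylor}
\begin{aligned}
\|e^hxe^{-h}-x\|_E&\leq 2\|h\|\,\|x\|_E,\\
\|e^hxe^{-h}-x-[h,x]\|_E&\leq 2\|h\|^2\|x\|_E.
\end{aligned}
\end{equation}

The next observation will be used repeatedly.

\begin{lemma}\label{l scalars}
If $x,y\in S(E^+)$ and $x-y\in\R\one$, then $x=y$.
\end{lemma}

\begin{proof}
If $x=y+\alpha\one$ with $\alpha>0$, then $x\geq(1+\alpha)y$, because $y\leq\one$. This gives $\|x\|_E>1$. The case $\alpha<0$ is symmetric.
\end{proof}

Since $\|p-q\|^2=1-\tr(pq)$ for $p,q\in\PP(H)$, Wigner's theorem can be stated as follows (see \cite{Barg}).

\begin{theorem}[Wigner]\label{t Wigner}
Let $\theta:\PP(H)\to\PP(K)$ be a bijection which is isometric for the operator norm. Then there is a unitary or anti-unitary $U:H\to K$ such that $\theta(p)=UpU^*$ for all $p\in\PP(H)$.
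\end{theorem}

\section{Flows of isometries and minimal projections}\label{s flows}

In this section $E$ is a symmetrically normed ideal on a space $H$ of dimension at least two. We begin by describing the points of $S(E^+)$ near a minimal projection.

\begin{lemma}\label{l near}
Let $p=\xi\otimes\xi\in\PP(H)$ and $x\in S(E^+)$, and suppose that $\|x-p\|_E\leq s$, where $0<s\leq\frac12$. Then
\[
x=(1-sa)p+s\,\sigma(\xi,\eta)+s\rho,
\]
where $0\leq a\leq1$, $\eta\perp\xi$, $\|\eta\|\leq1$, $\rho=p^\perp\rho p^\perp\geq0$ and $\|\rho\|_E\leq1$. Moreover,
\begin{gather}
\|(1-sa)p+s\rho\|_E\geq 1-4s^2,\label{eq diagonal}\\
\dist(x,\PP(H))\leq 2s\|\rho\|_E+8s^2.\label{eq distance}
\end{gather}
\end{lemma}

\begin{proof}
The first assertion is the block decomposition of $x$ with respect to $p$. Put $d=(1-sa)p+s\rho$, $h=h(\xi,\eta)$ and $u=e^{sh}$. By \eqref{eq pinching}, $\|d\|_E\leq1$ and $\|d-p\|_E\leq s$. Since $[h,p]=\sigma(\xi,\eta)$, we have $x=d+s[h,d]-s[h,d-p]$. Thus \eqref{eq Taylor} gives $\|x-udu^*\|_E\leq4s^2$, and \eqref{eq diagonal} follows. By \eqref{eq diagonal} and the triangle inequality, $sa\leq s\|\rho\|_E+4s^2$. Therefore
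\[
\|x-upu^*\|_E\leq 4s^2+sa+s\|\rho\|_E\leq 2s\|\rho\|_E+8s^2.\qedhere
\]
\end{proof}

The norm of $E$ need not be smooth. Nevertheless, certain off-diagonal perturbations cannot increase it to first order.

\begin{lemma}\label{l off}
Let $p=\xi\otimes\xi\in\PP(H)$, $\eta\perp\xi$, $a\geq0$ and $\eps>0$. Suppose that $r=p^\perp rp^\perp\in E$ satisfies $r\geq\eps\,\eta\otimes\eta$, and put $w=r-ap$. Then, for every $t>0$,
\[
\|w-t\,\sigma(\xi,\eta)\|_E\leq\|w\|_E+\frac{t^{5/4}}{\sqrt\eps}+\frac{t^{3/2}}{2\eps}\|w\|_E .
\]
\end{lemma}

\begin{proof}
Set $\mu=\sqrt t$ and $\zeta=(r+(a+\mu)\one)^{-1}\eta$. Then $\zeta\perp\xi$, the number $\langle\eta,\zeta\rangle$ is non-negative, and
\[
\mu\|\zeta\|^2\leq\langle\eta,\zeta\rangle-\langle r\zeta,\zeta\rangle\leq\langle\eta,\zeta\rangle-\eps\langle\eta,\zeta\rangle^2\leq\frac1{4\eps}.
\]
For $h=h(\xi,\zeta)$, formula \eqref{eq commutator} gives $[h,w]=-\sigma(\xi,\eta)+\mu\,\sigma(\xi,\zeta)$. By \eqref{eq rank two} and \eqref{eq Taylor}, the distance from $w-t\sigma(\xi,\eta)$ to $e^{th}we^{-th}$ is at most $2t\mu\|\zeta\|+2t^2\|\zeta\|^2\|w\|_E$. The bound on $\|\zeta\|$ completes the proof.
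\end{proof}

We come to the key estimate. If a minimal projection behaves metrically like the midpoint of two nearby points, then these points lie in $\PP(H)$ to first order.

\begin{proposition}\label{p tangent}
For each $\eps\in(0,1)$ there is $s_0>0$ with the following property. Let $0<s<s_0$, $p\in\PP(H)$ and $x_+,x_-\in S(E^+)$. Suppose that $\|x_\pm-p\|_E\leq s$ and
\begin{equation}\label{eq midpoint}
2\|z-p\|_E\leq\|z-x_+\|_E+\|z-x_-\|_E+s^2\qquad(z\in S(E^+)).
\end{equation}
Then $\dist(x_+,\PP(H))\leq13\,\eps s$.
\end{proposition}

\begin{proof}
Put $t=\sqrt s$, and assume that $t\leq\min\{\eps,\frac18\}$. The terms $o(t)$ and $o(1)$ below are bounded by functions of $t$ and $\eps$ only. Write $p=\xi\otimes\xi$ and, as in Lemma \ref{l near},
\[
x_\pm=p+sv_\pm,\qquad v_\pm=-a_\pm p+\sigma(\xi,\eta_\pm)+\rho_\pm .
\]
We shall test \eqref{eq midpoint} at one point $z$. Define
\[
r=\rho_++\eps\,(\rho_-+\eta_+\otimes\eta_++\eta_-\otimes\eta_-),
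\]
so that $\|r-\rho_+\|_E\leq3\eps$ and $\|r\|_E\leq4$. The norm of $(1-ta)p+tr$ is at least $1$ for $a=0$, and at most $1$ for $a=\|r\|_E$. We can therefore choose $a\in[0,4]$ such that
\[
z=(1-ta)p+tr\in S(E^+).
\]
Let $w=r-ap$. Then $z-p=tw$ and $z-x_\pm=t(w-tv_\pm)$, so \eqref{eq midpoint} becomes
\begin{equation}\label{eq tested}
2\|w\|_E\leq\|w-tv_+\|_E+\|w-tv_-\|_E+t^3.
\end{equation}

Note that $\|w\|_E=\|r+ap\|_E$. The identity $z=(1-2ta)p+t(r+ap)$ gives $\|w\|_E\geq2a$. Hence
\begin{equation}\label{eq gain}
\|w\|_E-a\geq\tfrac12\|w\|_E\geq\tfrac12\|\rho_+\|_E.
\end{equation}

We claim next that, with $b=a/\eps$,
\begin{equation}\label{eq a}
a_\pm\leq b+8s.
\end{equation}
We may suppose that $a_\pm>b$. Since $\eps\rho_\pm\leq r$, the operator $y=(1-sb)p+s\rho_\pm$ satisfies $0\leq y\leq(1-t/\eps)p+(t/\eps)z$, and so $\|y\|_E\leq1$. For $\lambda=(1-sa_\pm)/(1-sb)\in(0,1)$ we have
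\[
(1-sa_\pm)p+s\rho_\pm=\lambda y+(1-\lambda)s\rho_\pm .
\]
By \eqref{eq diagonal}, $1-4s^2\leq\lambda+(1-\lambda)s$. Thus $s(a_\pm-b)\leq1-\lambda\leq8s^2$, which proves \eqref{eq a}.

Because $t\leq\eps$, it follows from \eqref{eq a} that $a-ta_\pm$ is within $8t^3$ of a number in $[0,a]$. We also have $r-t\rho_\pm\geq\eps\,\eta_\pm\otimes\eta_\pm$, and
\[
w-tv_\pm=(r-t\rho_\pm)-(a-ta_\pm)p-t\,\sigma(\xi,\eta_\pm).
\]
Lemma \ref{l off} and the monotonicity of the norm now give
\[
\|w-tv_\pm\|_E\leq\|r-t\rho_\pm+ap\|_E+o(t).
\]
For the minus sign, the norm on the right is at most $\|w\|_E$. For the plus sign we write
\[
r-t\rho_++ap=(1-t)(r+ap)+tap+t(r-\rho_+),
\]
so that this norm is at most $\|w\|_E-t(\|w\|_E-a)+3\eps t$. Inserting both estimates in \eqref{eq tested} yields $\|w\|_E-a\leq3\eps+o(1)$. By \eqref{eq gain}, $\|\rho_+\|_E\leq6\eps+o(1)$, and \eqref{eq distance} finishes the proof.
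\end{proof}

Condition \eqref{eq midpoint} only involves distances, so it can be transported by a surjective isometry.

\begin{proposition}\label{p invariant}
Let $F$ be a symmetrically normed ideal on $K$, and let $\Delta:S(E^+)\to S(F^+)$ be a surjective isometry. For every unitary $v\in B(K)$, the map $\Delta^{-1}\circ\Ad v\circ\Delta$ sends $\PP(H)$ onto itself.
\end{proposition}

\begin{proof}
Write $v=e^{Th}$, with $T>0$, $h$ skew-adjoint and $\|h\|\leq\frac12$. The maps $g_s=\Delta^{-1}\circ\Ad e^{sh}\circ\Delta$ form a one-parameter group of isometries of $S(E^+)$. Given $p\in\PP(H)$ and $s>0$, put $x_\pm=g_{\pm s}(p)$. By \eqref{eq Taylor},
\[
\|\Delta(x_\pm)-\Delta(p)\|_F\leq s,\qquad\|\Delta(x_+)+\Delta(x_-)-2\Delta(p)\|_F\leq s^2.
\]
The triangle inequality in $F$ shows that the hypotheses of Proposition \ref{p tangent} hold.

Fix $\eps\in(0,1)$. For $0<s<s_0$ we obtain $\dist(g_s(p),\PP(H))\leq13\eps s$ for all $p\in\PP(H)$. As $g_s$ is an isometry, it follows that
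\[
\dist(g_s(x),\PP(H))\leq\dist(x,\PP(H))+13\eps s\qquad(x\in S(E^+)).
\]
We apply this $n$ times with $s=T/n<s_0$, and get $\dist(g_T(p),\PP(H))\leq13\eps T$. Since $\eps$ is arbitrary, $g_T(p)\in\PP(H)$. The same argument for $v^*$ gives surjectivity.
\end{proof}

\section{Isometries are determined by the minimal projections}\label{s rigidity}

Let $\Omega$ be the set of self-adjoint $x\in B(H)$ whose largest spectral value is an isolated point of the spectrum and a simple eigenvalue. For $x\in\Omega$, let $\pi(x)\in\PP(H)$ be the corresponding eigenprojection. The set $\Omega$ is open in the self-adjoint part of $B(H)$, and $\pi$ is continuous for the operator norm. Clearly $\pi(x+\alpha\one)=\pi(x)$ and $\pi(uxu^*)=u\pi(x)u^*$ for real $\alpha$ and unitary $u$.

\begin{proposition}\label{p propagation}
Let $E$ and $F$ be symmetrically normed ideals on the same space $H$, with $\dim H\geq2$. Let $\Delta:S(E^+)\to S(F^+)$ be a surjective isometry, and let $\beta$ be a non-zero real number. If $\Delta(p)-\beta p\in\R\one$ for all $p\in\PP(H)$, then $\Delta(x)-\beta x\in\R\one$ for all $x\in S(E^+)$.
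\end{proposition}

\begin{proof}
Consider the set
\[
Z=\{y\in S(E^+):\Delta(z)-\beta z\in\R\one\text{ for all }z\in\OO(y)\}.
\]
It is closed and unitarily invariant, and it contains $\PP(H)$. By Lemma \ref{l scalars},
\begin{equation}\label{eq equivariant}
\Delta(uyu^*)=u\Delta(y)u^*\qquad(y\in Z,\ u\text{ unitary}).
\end{equation}
In particular the scalar $\Delta(p)-\beta p$ does not depend on $p\in\PP(H)$, and \eqref{eq rank two} gives $c_E=|\beta|c_F$.

Fix $y\in Z\cap\Omega$. Choose $\delta>0$ such that every self-adjoint $a$ with $\|a-y\|<\delta$ belongs to $\Omega$ and satisfies $\|\pi(a)-\pi(y)\|<\frac14$. The same $\delta$ works at every point of $\OO(y)$. Put $\eps=\delta\min\{1,|\beta|\}$ and
\[
\UU=\{x\in S(E^+):\dist(x,\OO(y))<\eps\}.
\]
By \eqref{eq equivariant}, $\Delta(\UU)$ is the open $\eps$-neighbourhood of $\OO(\Delta(y))$ in $S(F^+)$. Thus both $\UU$ and $\Delta(\UU)$ are unitarily invariant. We shall show in two steps that $\UU\subseteq Z$.

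\smallskip
\emph{Step 1. If $x\in\UU$, then $x$ and $\beta^{-1}\Delta(x)$ lie in $\Omega$, and $\pi(x)=\pi(\beta^{-1}\Delta(x))$.}

Replacing $y$ by a point of its orbit, we may assume that $\|x-y\|_E<\eps$. By the choice of $\eps$, the projections $p=\pi(x)$ and $q=\pi(\beta^{-1}\Delta(x))$ are defined, and both are at operator distance less than $\frac14$ from $\pi(y)$. Hence $\|p-q\|=\sin\vartheta$ with $0\leq\vartheta<\pi/6$.

The reflection $u=\one-2p$ commutes with $x$, and the reflection $v=\one-2q$ commutes with $\Delta(x)$. For $z\in\OO(y)$ we therefore have $\|x-uzu\|_E=\|x-z\|_E$ and, by \eqref{eq equivariant},
\[
\|x-vzv\|_E=\|\Delta(x)-v\Delta(z)v\|_F=\|\Delta(x)-\Delta(z)\|_F=\|x-z\|_E .
\]
Consequently every power $w=(uv)^k$ satisfies $\|x-wyw^*\|_E<\eps$. So $p$ and $wpw^*$ are both at operator distance less than $\frac14$ from $w\pi(y)w^*$, and $\|p-wpw^*\|<\frac12$.

Suppose that $\vartheta>0$. On the plane spanned by the ranges of $p$ and $q$, the operator $uv$ is a rotation through the angle $2\vartheta$. Thus $\|p-wpw^*\|=|\sin2k\vartheta|$. As $0<2\vartheta<\pi/3$, this number is at least $\frac12$ for some $k$, a contradiction. Hence $p=q$.

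\smallskip
\emph{Step 2. If $x\in\UU$ and $a=\beta^{-1}\Delta(x)$, then $a-x\in\R\one$.}

Write $\pi(x)=\pi(a)=\xi\otimes\xi$, and let $\lambda$ and $\mu$ be the largest eigenvalues of $x$ and $a$, respectively. Take a unit vector $\eta\perp\xi$. For small $t>0$ put
\[
u_t=e^{th(\xi,\eta)},\qquad\xi_t=u_t\xi=(\cos t)\xi+(\sin t)\eta,\qquad p_t=\xi_t\otimes\xi_t .
\]
Let $x_t=u_txu_t^*\in\UU$ and $a_t=\beta^{-1}\Delta(x_t)$. By \eqref{eq rank two}, \eqref{eq commutator} and \eqref{eq Taylor},
\[
\|x_t-x\|_E=t\,c_E\|(\lambda\one-x)\eta\|+O(t^2).
\]
By Step 1, $\xi_t$ is an eigenvector of $a_t$. Hence
\[
p_t^\perp(a_t-a)\xi_t=p_t^\perp(\mu\one-a)\xi_t=(\sin t)\,p_t^\perp(\mu\one-a)\eta .
\]
Applying the second inequality in \eqref{eq pinching} with $e=p_t$, we get
\[
\|x_t-x\|_E=|\beta|\,\|a_t-a\|_F\geq|\beta|c_F(\sin t)\,\|p_t^\perp(\mu\one-a)\eta\|.
\]
Dividing by $t$ and letting $t\to0$ gives $\|(\mu\one-a)\eta\|\leq\|(\lambda\one-x)\eta\|$.

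For the reverse inequality we rotate $\Delta(x)$ instead of $x$. The point $y_t=\Delta^{-1}(u_t\Delta(x)u_t^*)$ lies in $\UU$, and $\pi(y_t)=p_t$ by Step 1. The same two estimates give
\[
t|\beta|c_F\|(\mu\one-a)\eta\|+O(t^2)=\|y_t-x\|_E\geq c_E(\sin t)\,\|p_t^\perp(\lambda\one-x)\eta\|.
\]
Hence $\|(\mu\one-a)\eta\|=\|(\lambda\one-x)\eta\|$ for all $\eta\perp\xi$. Both operators vanish at $\xi$, so $(\mu\one-a)^2=(\lambda\one-x)^2$. Both are positive, so $\mu\one-a=\lambda\one-x$. This completes Step 2.

\smallskip
We have shown that $Z\cap\Omega$ is open and closed in $S(E^+)\cap\Omega$. Each $x\in S(E^+)\cap\Omega$ is joined to $\pi(x)\in Z$, inside this set, by the normalization of the segment $[\pi(x),x]$. Therefore $S(E^+)\cap\Omega\subseteq Z$.

Finally, let $x\in S(E^+)$ and $\gamma>0$ be arbitrary. Choose a unit vector $\xi$ with $\langle x\xi,\xi\rangle>\|x\|-\gamma$. The spectral subspace of $x+\gamma\,\xi\otimes\xi$ for the interval $(\|x\|,\infty)$ is non-zero and meets $\xi^\perp$ trivially, so it has dimension one. Thus $x+\gamma\,\xi\otimes\xi\in\Omega$. Normalizing and letting $\gamma\to0$, we see that $x$ belongs to the closed set $Z$.
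\end{proof}

Together, Propositions \ref{p invariant} and \ref{p propagation} show that the unitary conjugations can be recognized from the metric.

\begin{corollary}\label{c groups}
Let $E$ and $F$ be symmetrically normed ideals on $H$ and $K$, with $\dim H\geq2$, and let $\Delta:S(E^+)\to S(F^+)$ be a surjective isometry. Then $g\mapsto\Delta\circ g\circ\Delta^{-1}$ maps the group of unitary conjugations of $S(E^+)$ onto that of $S(F^+)$.
\end{corollary}

\begin{proof}
Since $S(F^+)$ has more than one point, $\dim K\geq2$. Let $v\in B(K)$ be unitary, and write $v=v_0^2$ with $v_0$ unitary. By Proposition \ref{p invariant}, \eqref{eq rank two} and Theorem \ref{t Wigner}, the map $\Delta^{-1}\circ\Ad v_0\circ\Delta$ is implemented on $\PP(H)$ by a unitary or anti-unitary operator $W$. Then $u=W^2$ is unitary, and $\Ad u^*\circ\Delta^{-1}\circ\Ad v\circ\Delta$ is a surjective isometry of $S(E^+)$ which fixes $\PP(H)$ pointwise. It is the identity, by Proposition \ref{p propagation} and Lemma \ref{l scalars}. Hence $\Delta^{-1}\circ\Ad v\circ\Delta=\Ad u$. The same argument applies to $\Delta^{-1}$.
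\end{proof}

We can now describe every surjective isometry modulo scalar operators. The next result also holds in dimension two.

\begin{theorem}\label{t modulo}
Under the hypotheses of Corollary \ref{c groups}, there are a unitary or anti-unitary $U:H\to K$ and a real number $\beta\neq0$ such that $U^*\Delta(x)U-\beta x\in\R\one$ for all $x\in S(E^+)$.
\end{theorem}

\begin{proof}
Fix $p\in\PP(H)$ and put $y=\Delta(p)$. By Corollary \ref{c groups}, $\Delta(\PP(H))=\OO(y)$. In particular $y$ is not a scalar. If two minimal projections are at the same distance from $p$, then some unitary conjugation fixing $p$ maps one to the other. By Corollary \ref{c groups}, the orbit $\OO(y)$ has the same property. Hence, for $y_1,y_2\in\OO(y)$,
\begin{equation}\label{eq ranks}
\|y_1-y\|_F=\|y_2-y\|_F\ \Longrightarrow\ \operatorname{rank}(y_1-y)=\operatorname{rank}(y_2-y).
\end{equation}

Take $q\in\PP(K)$ which does not commute with $y$. The operators $e^{itq}ye^{-itq}-y$ have rank at most two, and their norms take all sufficiently small non-negative values. Let $h$ be skew-adjoint. By \eqref{eq ranks}, $e^{th}ye^{-th}-y$ has rank at most two for small $t$. Dividing by $t$ and passing to the limit, we find that
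\begin{equation}\label{eq commutator rank}
\operatorname{rank}[h,y]\leq2\quad\text{for every skew-adjoint }h\in B(K).
\end{equation}

Suppose that the spectrum of $y$ has at least three points. Choose unit vectors in the spectral subspaces of three disjoint intervals, and let $e$ be the projection onto their span. In this basis $eye$ is diagonal, with distinct entries $\lambda_1,\lambda_2,\lambda_3$. Let $h=ehe$ have zero diagonal and entries $h_{jk}=(\lambda_k-\lambda_j)^{-1}$. Then $e[h,y]e$ is the $3\times3$ matrix with zeros on the diagonal and ones elsewhere. This matrix is invertible, contrary to \eqref{eq commutator rank}. So the spectrum of $y$ consists of two eigenvalues.

Suppose that the two eigenspaces contain orthonormal pairs $\xi_1,\xi_2$ and $\eta_1,\eta_2$, respectively. By \eqref{eq commutator}, $[h(\xi_1,\eta_1)+h(\xi_2,\eta_2),y]$ then has rank four, which is again impossible.

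Thus one eigenspace has dimension one, and $\OO(y)=\{\alpha\one+\beta q:q\in\PP(K)\}$ for some real numbers $\alpha$ and $\beta\neq0$. The formula $\Delta(p)=\alpha\one+\beta\,\theta(p)$ defines a bijection $\theta:\PP(H)\to\PP(K)$. By \eqref{eq rank two}, $\theta$ multiplies operator distances by a constant. This constant is one, because both sets have diameter one. Let $U$ be given by Theorem \ref{t Wigner}. It remains to apply Proposition \ref{p propagation} to the map $x\mapsto U^*\Delta(x)U$ and the ideal $U^*FU$, normed by $x\mapsto\|UxU^*\|_F$.
\end{proof}

\section{Surjective isometries between positive spheres of symmetrically normed ideals}\label{s main}

It remains to determine $\beta$ and to remove the scalar term. The delicate case is that of matrices, which we treat first. We identify real diagonal matrices with vectors in $\R^n$. The norms are then invariant under permutations and changes of sign of the coordinates, and non-decreasing in their moduli.

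\begin{lemma}\label{l matrices}
Let $n\geq3$. Let $\|\cdot\|_E$ and $\|\cdot\|_F$ be normalized unitarily invariant norms on $M_n(\mathbb{C})$ which agree on singular matrices. Suppose that $\Delta(x)=x+\alpha(x)\one$, with $\alpha(x)\in\R$, is an isometry of $S(E^+)$ onto $S(F^+)$. Then $\alpha\equiv0$.
\end{lemma}

\begin{proof}
Put $c=c_E=c_F$. By Lemma \ref{l scalars}, $\Delta$ fixes every point of $S(E^+)\cap S(F^+)$. In particular it fixes the singular points of either sphere. Suppose that $\alpha=\alpha(x)\neq0$ for some $x$. Replacing $\Delta$ by its inverse if necessary, we may assume that $\alpha>0$. In a suitable basis $x=(x_1,\dots,x_n)$, with all $x_j>0$.

We first show that there is $\eps\in(0,1)$ such that
\begin{equation}\label{eq flat}
\|(1+t,1-t,u_3,\dots,u_n)\|_F=c\quad\text{whenever }|t|,|u_3|,\dots,|u_n|\leq\eps.
\end{equation}
The $E$-norm of $y=(x_1+b,0,x_3,\dots,x_n)$ is at most one for $b=0$. It is at least one for $b=x_2$, since $x$ is then a convex combination of two permutations of $y$. Choose $b\in[0,x_2]$ with $y\in S(E^+)$. Both $y$ and $x-y=(-b,x_2,0,\dots,0)$ are singular, because $n\geq3$. Hence $\|x-y+\alpha\one\|_F=\|x-y\|_E=\|x-y\|_F$, that is,
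\[
\|(x_2+\alpha,b-\alpha,\alpha,\dots,\alpha)\|_F=\|(x_2,b,0,\dots,0)\|_F.
\]
Put $k=\frac12(x_2+b)>0$ and $t_0=\frac12(x_2-b)\geq0$. The even convex function $f(t)=\|(k+t,k-t,0,\dots,0)\|_F$ satisfies $f(t_0+\alpha)\leq f(t_0)$, so $f(t_0)=f(0)=ck$. Therefore
\[
\|(k+t_0+\alpha,\,k-t_0-\alpha,\,\alpha,\dots,\alpha)\|_F=ck .
\]
Symmetry and convexity now give the inequality $\leq$ in \eqref{eq flat}, for $\eps\leq\alpha/k$. The inequality $\geq$ always holds: delete the last $n-2$ coordinates and average the first two.

Next we prove \eqref{eq flat} for $\|\cdot\|_E$, with a smaller $\eps$. Put $u=\eps^2$. The invertible matrix $c^{-1}(1,1,u,\dots,u)$ lies in $S(F^+)$. Its preimage under $\Delta$ is invertible, so it equals $c^{-1}(1-\gamma,1-\gamma,u-\gamma,\dots,u-\gamma)$ for some $\gamma<u$. Comparing distances to the fixed point $c^{-1}(1+\eps,1-\eps,0,\dots,0)$, we obtain
\[
\|(\eps+\gamma,\eps-\gamma,u-\gamma,\dots,u-\gamma)\|_E=\|(\eps,\eps,u,\dots,u)\|_F=c\,\eps .
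\]
Averaging the first two coordinates gives $\|(1,1,\nu,\dots,\nu)\|_E\leq c$, where $\nu=(u-\gamma)/\eps>0$. We also have $\|(1+\eps,1-\eps,0,\dots,0)\|_E=c$. The assertion follows, again by symmetry and convexity.

Let $e=(1,1,0,\dots,0)$. By \eqref{eq flat} for both norms and homogeneity, every self-adjoint matrix $z$ close to $e$ satisfies
\[
\|z\|_E=\|z\|_F=\tfrac c2\big(\lambda_1(z)+\lambda_2(z)\big),
\]
where $\lambda_1(z)$ and $\lambda_2(z)$ are its two largest eigenvalues. Fix $z_0=e+\delta e^\perp$ with $\delta>0$ small, and let $w$ be self-adjoint with $\tr(ew)=0$. The two largest eigenvalues of $z_0$ are separated from the others, so $\lambda_1+\lambda_2$ is differentiable at $z_0$, with derivative $\tr(e\,\cdot)$. Thus $\|z_0+tw\|_E=c+o(t)$. For small $t$, the matrix
\[
\frac{z_0+tw}{\|z_0+tw\|_E}=\frac{z_0}{c}+\frac{t}{c}\,w+o(t)
\]
lies in $S(E^+)\cap S(F^+)$, and so it is fixed by $\Delta$. Comparing its distances to $z_0/c$ in the two norms gives $\|w\|_E=\|w\|_F$.

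Finally, let $a_1\geq\dots\geq a_n\geq0$ and $w_0=(a_1,-a_2,-a_3,a_4,\dots,a_n)$. On the connected set of projections of rank two, the function $e'\mapsto\tr(e'w_0)$ takes the values $a_1-a_2\geq0$ and $-a_2-a_3\leq0$. It therefore vanishes somewhere, and $w_0$ is unitarily equivalent to a matrix $w$ as above. It follows that the two norms agree on $(a_1,\dots,a_n)$, and hence everywhere. But then $\Delta$ is the identity, which contradicts $\alpha(x)\neq0$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{t main}
Let $E$ and $F$ be symmetrically normed ideals on complex Hilbert spaces $H$ and $K$, with $\dim H\geq3$. Let $\Delta:S(E^+)\to S(F^+)$ be a surjective isometry. Then there is a unitary or anti-unitary operator $U:H\to K$ such that
\[
\Delta(x)=UxU^*\qquad(x\in S(E^+)).
\]
Consequently, $\Delta$ extends uniquely to a complex linear isometry $T$ of $E$ onto $F$. The map $T$ is the restriction of a $^*$-isomorphism or a $^*$-anti-isomorphism from $B(H)$ onto $B(K)$.
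\end{theorem}

\begin{proof}
By Theorem \ref{t modulo} we may assume that $K=H$ and $\Delta(x)=\beta x+\alpha(x)\one$, where $\beta\neq0$ and $\alpha(x)\in\R$. We must show that $\Delta$ is the identity.

Suppose that $\one\notin F$. Then $\Delta(p)=\beta p$ for $p\in\PP(H)$, so $\beta=1$. Moreover $\one\notin E$, since $\Delta$ would map $\one/\|\one\|_E$ to a non-zero scalar in $F$. Hence $x$ and $x+\alpha(x)\one$ are both positive and non-invertible, which forces $\alpha(x)=0$. The case $\one\notin E$ is symmetric.

We may therefore assume that $E$ and $F$ both equal $B(H)$ as sets. For self-adjoint $a$, let $m(a)$ be the minimum of its spectrum. By monotonicity and continuity of the norm, the line $a+\R\one$ meets $S(E^+)$ if and only if $\|a-m(a)\one\|_E\leq1$. By the form of $\Delta$, this happens if and only if $\beta a+\R\one$ meets $S(F^+)$. Positive homogeneity now gives
\begin{equation}\label{eq gauge}
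\|a-m(a)\one\|_E=\|\beta a-m(\beta a)\one\|_F\qquad(a=a^*).
\end{equation}
By Lemma \ref{l scalars}, a point $x\in S(E^+)$ is non-invertible exactly when $\|x-m(x)\one\|_E=1$, and likewise for $F$. So \eqref{eq gauge} shows that $x$ is invertible if and only if $\Delta(x)$ is.

We claim that $\beta>0$. Suppose that $\beta<0$, and choose mutually orthogonal $p_1,p_2,p_3\in\PP(H)$. If $p_1\leq a\leq\one-p_3$, then \eqref{eq gauge} gives
\[
1\leq\|a\|_E=|\beta|\,\|\one-a\|_F\leq|\beta|\,\|\one-p_1\|_F=\|p_1\|_E=1 .
\]
Taking $a=p_1+p_2$ and $a=\one-p_3$, we obtain $c_E=1$ and $\beta=-1$. Put
\[
x=\tfrac12(\one+p_1),\qquad y_\pm=x\pm\tfrac12(p_2-p_3).
\]
Then $p_1\leq y_+\leq\one-p_3$, so $y_+$ and its unitary conjugate $y_-$ lie in $S(E^+)$. So does $x=\frac12(y_++y_-)$, since $x\geq p_1$. As $y_+$ is non-invertible and $x$ is invertible, we have $\alpha(y_+)=1$ and $\alpha(x)>1$. Hence
\[
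\tfrac12=\|x-y_+\|_E=\big\|(\alpha(x)-1)\one+\tfrac12(p_2-p_3)\big\|_F\geq\alpha(x)-\tfrac12>\tfrac12,
\]
which is absurd. This proves the claim.

Now \eqref{eq gauge} with $a\in\PP(H)$ gives $\beta=1$. It also shows that the two norms agree on all non-invertible positive operators. If $H$ is finite-dimensional, Lemma \ref{l matrices} gives $\alpha\equiv0$. If $H$ is infinite-dimensional, take a non-unitary isometry $v\in B(H)$. For every $x\geq0$ we have
\[
\|x\|_E=\|vxv^*\|_E=\|vxv^*\|_F=\|x\|_F,
\]
and $\alpha\equiv0$ by Lemma \ref{l scalars}. This proves the first assertion.

Returning to the original spaces, define $T(x)=UxU^*$ if $U$ is unitary, and $T(x)=Ux^*U^*$ if $U$ is anti-unitary. Every ideal of $B(H)$ is spanned by its positive elements. Hence $T$ maps $E$ onto $F$ and is the only complex linear extension of $\Delta$. It preserves the norms of positive elements, and $|T(x)|$ equals $T(|x|)$ or $T(|x^*|)$. Thus $T$ is an isometry.
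\end{proof}

An isometry of a compact metric space into itself is surjective. Nagy's theorem \cite{Na18} therefore has the following counterpart for arbitrary norms.

\begin{corollary}
Let $n\geq3$, and let $E$ be $M_n(\mathbb{C})$ with any unitarily invariant norm. Every isometry of $S(E^+)$ into itself is a unitary or an anti-unitary conjugation.
\end{corollary}

We finish by showing that the hypothesis $\dim H\geq3$ cannot be removed.

\begin{example}\label{e two}
Let $s_1(x)\geq s_2(x)$ be the singular values of $x\in M_2(\mathbb{C})$. For $\kappa\in\{\frac13,\frac12\}$, let $E_\kappa$ be $M_2(\mathbb{C})$ with the normalized unitarily invariant norm
\[
\|x\|_\kappa=\max\big\{\tfrac56(s_1(x)+s_2(x)),\ s_1(x)+\kappa s_2(x)\big\}.
\]
Write a self-adjoint matrix as $t\one+v$ with $\tr v=0$. Its eigenvalues are $t\pm\|v\|$. It follows that $S(E_\kappa^+)$ consists of the matrices $f_\kappa(\|v\|)\one+v$ with $\|v\|\leq\frac12$, where
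\[
f_\kappa(r)=\min\Big\{\frac35,\ \frac{1-(1-\kappa)r}{1+\kappa}\Big\}.
\]
The function $f_\kappa$ is Lipschitz with constant $L_\kappa=\frac{1-\kappa}{1+\kappa}$. So a difference $t\one+v$ of two points of $S(E_\kappa^+)$ satisfies $|t|\leq L_\kappa\|v\|$. For both values of $\kappa$ we have $(1+\kappa)+(1-\kappa)L_\kappa=\frac53$, and therefore
\[
\|t\one+v\|_\kappa=\max\big\{\tfrac53\|v\|,\ (1+\kappa)\|v\|+(1-\kappa)|t|\big\}=\tfrac53\|v\| .
\]
Consequently the formula
\[
\Delta\big(f_{1/3}(\|v\|)\one+v\big)=f_{1/2}(\|v\|)\one+v
\]
defines an isometry of $S(E_{1/3}^+)$ onto $S(E_{1/2}^+)$. It fixes all minimal projections, so a real linear extension would be the identity on the self-adjoint matrices. However, $f_{1/3}(\frac25)=\frac{11}{20}$ and $f_{1/2}(\frac25)=\frac8{15}$. Hence $\Delta$ has no real linear extension.
\end{example}

\end{document}
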